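# A short proof of the Assiotis–Bailey–Keating theorem on symplectic and orthogonal moments of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis, Bailey and Keating proved that the integer moments of moments of the characteristic polynomial on $Sp(2N)$ and $SO(2N)$ are polynomials in $N$. They found the degrees and expressed the leading coefficients as positive volumes. We give a short proof that treats both groups together. The moments count ordinary Gelfand–Tsetlin patterns in which certain rows sum to zero, and one explicit pattern shows that all the volumes are positive. As a by-product we prove the symmetry and the list of integer roots that Assiotis, Eriksson and Ni predicted for $SO(2N)$.

## 1. Introduction

Fix integers $k,\beta\ge1$ and put $m=2k\beta$. For $N\ge 1$, let $g$ be Haar distributed on $Sp(2N)$ or $SO(2N)$, and define

$$
M(N)=\mathbb E\left[\left(\frac1{2\pi}\int_0^{2\pi}|\det(I-e^{-i\theta}g)|^{2\beta}\,d\theta\right)^{k}\right].
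$$

We write $M_{Sp}$ or $M_{SO}$ when the group matters. Put $\sigma=1$ for $Sp$ and $\sigma=-1$ for $SO$, and let

$$
d=\tfrac12m(m+\sigma)-k=k\beta(2k\beta+\sigma)-k .
$$

### The polytopes and the theorem

A *pattern with $n$ rows* is a real array $x=(x_{r,i})_{1\le i\le r\le n}$ satisfying the interlacing inequalities

$$
x_{r+1,i}\ge x_{r,i}\ge x_{r+1,i+1}.
$$

Row $n$ is the *top row*. Write $S_r=\sum_i x_{r,i}$ for the row sums, with $S_0=0$. We use three rational convex polytopes.

* $P$ consists of the patterns with $m$ rows and entries in $[-1,1]$ such that $S_{2\beta j}=0$ for $1\le j\le k$.
* $Q_e$, for $e=1,2$, consists of the patterns with $m-1$ rows and entries in $[-1,1]$ such that $S_{2\beta j}=0$ for $1\le j<k$, and $\sum_{i\equiv e\ (\mathrm{mod}\ 2)}x_{m-1,i}=0$.

When $m=2$ we have $Q_1=\{0\}$ and $Q_2=[-1,1]$. In all other cases, including $P$ for $m=2$, the equations say that $k$ disjoint nonempty sets of coordinates each sum to zero. Delete one coordinate from each set. This identifies the solution space of the equations with $\mathbb R^d$ and its integer points with $\mathbb Z^d$, where $\sigma=1$ for $P$ and $\sigma=-1$ for $Q_1,Q_2$. Volumes are taken in these coordinates.

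Finally, let $Q_0\subset\mathbb R^d$ be obtained from $P$ by applying $x\mapsto(x+1)/2$ to each of the $m-1$ remaining top-row coordinates.

**Theorem.** *For both groups, $M(N)$ is a polynomial in $N$ for $N\ge1$. If $k=\beta=1$, then $M_{SO}(N)=2(N+1)$. In every other case*

$$
M(N)=\mathfrak c\,N^{d}+O(N^{d-1}),
$$

*where*

$$
\mathfrak c_{Sp}=\operatorname{vol}Q_0>0,\qquad \mathfrak c_{SO}=\operatorname{vol}Q_1+\operatorname{vol}Q_2>0 .
$$

This is Theorems 1.1 and 1.2 of Assiotis, Bailey and Keating [ABK], with simpler convex regions. Section 5.1 shows that the constants also equal the volumes of the regions used there.

### Previous work

The proof in [ABK] builds on work for the unitary group [BK, AK, KRRR]. It uses symplectic and orthogonal Gelfand–Tsetlin patterns, subject to overlapping constraints that each involve many rows. Positivity of the volume requires an analysis of five types of constraint, and the orthogonal case is split into $2^{2k\beta}$ regions according to signs.

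Andrade and Best [AB] rederived the asymptotics from multiple contour integrals, but they rely on [ABK] for polynomiality and for the nonvanishing of the constant. Claeys, Forkel and Keating [CFK] treat all real $\beta>0$ using Riemann–Hilbert asymptotics. In the present range they determine $M(N)$ up to bounded factors. Assiotis, Eriksson and Ni [AEN] applied Ehrhart theory to the symplectic polytopes of [ABK], taking polynomiality from that paper.

### What is new

1. Both moments are written as counts of *ordinary* patterns, with each constraint confined to one row (Proposition 2). Positivity then follows by looking at the single pattern $r+1-2i$. The orthogonal case needs only two polytopes, and the exceptional case is the one in which a constraint is an empty sum.
2. Polynomiality comes from a one-variable partial fraction expansion (Lemma 4), which shows why the parity of $N$ plays no role.
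3. The same polytopes prove the orthogonal statement left open in [AEN] (Corollary 5).

The tools are classical. Applying the dual Cauchy identity to such averages follows [BR, BG]. Passing to lattice points follows [KRRR, AK], and Kuperberg and Lalín [KL] used patterns with even top row for a related symplectic integral. Partial fractions are a standard way to extract constant terms [X].

### Results used without proof

The proof of the Theorem quotes only three textbook facts. Write $\Delta(t)=\prod_{i<j}(t_j-t_i)$.

**Weyl's integration formula** [W]. Write the eigenvalues of $g$ as $u_1^{\pm1},\dots,u_N^{\pm1}$, and put $t_i=u_i+u_i^{-1}$. The expectation of a symmetric function of the eigenvalues is its integral over the torus $|u_i|=1$ against the probability density proportional to

$$
\Delta(t)^2\prod_{i=1}^N(u_i-u_i^{-1})^{1+\sigma}. \tag{1}
$$

**Schur polynomials** [M, I.3–I.5]. For a partition $\lambda$ with at most $n$ parts,

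$$
s_\lambda(w_1,\dots,w_n)=\frac{\det(w_b^{\lambda_a+n-a})}{\prod_{a<b}(w_a-w_b)}=\sum_x\prod_{r=1}^n w_r^{S_r-S_{r-1}}, \tag{2}
$$

where $x$ runs over the integer patterns with $n$ rows and top row $\lambda$. The dual Cauchy identity states that $\prod_{r,b}(1+w_rv_b)=\sum_\lambda s_\lambda(w)s_{\lambda'}(v)$, where $\lambda'$ is the conjugate partition.

**Ehrhart's theorem** [S, §4.6]. Let $\#K$ denote the number of integer points of $K$. If $K$ is a rational polytope, then $\#(NK)$ is a quasi-polynomial for $N\ge1$. That is, it is a polynomial on each residue class modulo some fixed integer.

## 2. The moments count patterns

Let $\chi(y)=\prod_{i=1}^N(y-t_i)$, so that $\det(I-zg)=z^N\chi(z+z^{-1})$. For $|z|=1$ the number $\chi(z+z^{-1})$ is real. Hence $M(N)$ is the constant term of the Laurent polynomial

$$
F_N(z_1,\dots,z_k)=\mathbb E\prod_{j=1}^k\chi(z_j+z_j^{-1})^{2\beta}=\mathbb E\prod_{j=1}^k\bigl(z_j^{-N}\det(I+z_jg)\bigr)^{2\beta}. \tag{3}
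$$

The second equality uses that $-g$ is also Haar distributed.

The next lemma is classical and goes back to Littlewood. We include a proof, using de Bruijn's Pfaffian method. Here $s_\mu(g)$ means $s_\mu$ evaluated at the eigenvalues of $g$.

**Lemma 1.** *Let $\mu=(\mu_1\ge\dots\ge\mu_{2N}\ge0)$ be a partition. Then $\mathbb E\,s_\mu(g)=1$ if*

* *for $Sp$: $\mu_1=\mu_2,\ \mu_3=\mu_4,\ \dots,\ \mu_{2N-1}=\mu_{2N}$;*
* *for $SO$: $\mu_1,\dots,\mu_{2N}$ all have the same parity.*

*Otherwise $\mathbb E\,s_\mu(g)=0$.*

*Proof.* Put $\ell_a=\mu_a+2N-a$, and use the quotient in (2) at $(u_1,u_1^{-1},\dots,u_N,u_N^{-1})$. Its denominator is $\Delta(t)^2\prod_i(u_i-u_i^{-1})$. Dividing (1) by this leaves $\prod_i(u_i-u_i^{-1})^\sigma$.

Expand the numerator into products of $2\times2$ minors, one for each pair of columns $u_i,u_i^{-1}$, and integrate each $u_i$ separately. This gives $\mathbb E\,s_\mu(g)=C\operatorname{Pf}(A)$, where $C$ does not depend on $\mu$ and $A_{ab}$ is the constant term of

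$$
(u^{\ell_a-\ell_b}-u^{\ell_b-\ell_a})(u-u^{-1})^\sigma .
$$

For $Sp$ and $a<b$, the entry $A_{ab}$ is $-2$ if $\ell_a-\ell_b=1$, and $0$ otherwise. So $A$ is tridiagonal and $\operatorname{Pf}(A)=A_{12}A_{34}\cdots$. This is $(-2)^N$ under the stated condition and $0$ otherwise.

For $SO$ and $a<b$, the entry $A_{ab}$ is $1$ if $\ell_a-\ell_b$ is odd, and $0$ otherwise. If $\mu_a$ and $\mu_{a+1}$ have different parities, then rows $a$ and $a+1$ of $A$ coincide, so $\operatorname{Pf}(A)=0$. If all the parities agree, then $A$ is the same matrix as for $\mu=0$.

In both cases $\mathbb E\,s_0(g)=1$ fixes the nonzero value. ∎

**Proposition 2.** *For all $N\ge1$,*

$$
M_{Sp}(N)=\#(NQ_0),\qquad M_{SO}(N)=\#(NQ_1)+\#(NQ_2).
$$

*Proof.* By the dual Cauchy identity and Lemma 1 with $\mu=\lambda'$,

$$
\mathbb E\prod_{r=1}^m\det(I+w_rg)=\sum_\lambda s_\lambda(w_1,\dots,w_m).
$$

The sum is over the $\lambda$ with $2N\ge\lambda_1\ge\dots\ge\lambda_m\ge0$ that satisfy the following condition.

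* For $Sp$: every $\lambda_i$ is even.
* For $SO$: either $\lambda_1=\lambda_2,\ \dots,\ \lambda_{m-1}=\lambda_m$ (all columns have even length), or $\lambda_1=2N,\ \lambda_2=\lambda_3,\ \dots,\ \lambda_{m-2}=\lambda_{m-1},\ \lambda_m=0$ (all $2N$ columns have odd length). These alternatives are mutually exclusive.

Expand $s_\lambda$ over patterns by (2), and subtract $N$ from every entry. This divides each monomial by $(w_1\cdots w_m)^N$. Now set $w_r=z_j$ for $2\beta(j-1)<r\le2\beta j$. By (3), $F_N$ is the sum over the shifted patterns of $\prod_j z_j^{S_{2\beta j}-S_{2\beta(j-1)}}$.

Therefore $M(N)$ counts the integer patterns with $m$ rows and entries in $[-N,N]$ such that

$$
S_{2\beta}=S_{4\beta}=\dots=S_m=0
$$

and the top row is $(\lambda_i-N)_i$ with $\lambda$ as above.

For $Sp$, these are the integer points of $NP$ whose top-row entries are all $\equiv N\pmod 2$. Since $m$ is even and $S_m=0$, the congruence for the deleted entry follows from the other $m-1$. Applying $x\mapsto(x+N)/2$ to those $m-1$ entries gives exactly the integer points of $NQ_0$.

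For $SO$, the top row has one of the two forms

$$
(a_1,a_1,a_3,a_3,\dots,a_{m-1},a_{m-1}),\qquad (N,a_2,a_2,\dots,a_{m-2},a_{m-2},-N).
$$

Interlacing forces $a_i=x_{m-1,i}$. Conversely, every pattern with $m-1$ rows and entries in $[-N,N]$ extends in this way to exactly one pattern of each form. The equation $S_m=0$ becomes $\sum_{i\text{ odd}}x_{m-1,i}=0$ for the first form and $\sum_{i\text{ even}}x_{m-1,i}=0$ for the second. Removing the top row thus gives the integer points of $NQ_1$ and $NQ_2$ respectively. ∎

## 3. The moments are polynomial for large $N$

Parity needs attention here. For example, the constant term of $(z^{N+1}-z^{-N-1})/(z-z^{-1})$ alternates between $0$ and $1$. We show that this cannot happen for $F_N$, because only *even* powers of $z_j^N$ occur in it.

For $0\le j\le k$, let

$$
C_j=\{0,\,1,\,-1,\,z_1^{\pm1},\dots,z_j^{\pm1}\}.
$$

Let $R_j$ be the ring obtained from $\mathbb Q[z_1^{\pm1},\dots,z_j^{\pm1}]$ by inverting all differences of distinct elements of $C_j$. Let $E_j$ be the ring of sequences $(f_N)$ in $R_j$ that, for all large $N$, equal a fixed finite sum of terms

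$$
h(N)\,z_1^{2a_1N}\cdots z_j^{2a_jN},\qquad h\in R_j[N],\quad a_i\in\mathbb Z .
$$

In particular, $E_0$ consists of the rational sequences that are polynomial for large $N$.

**Lemma 3.** $(F_N)\in E_k$.

*Proof.* The monic polynomials in $t=u+u^{-1}$ that are orthogonal for the weight $(u-u^{-1})^{1+\sigma}$ on the circle are $p_0=1$ and, for $n\ge1$,

$$
p_n(t)=\frac{u^{n+1}-u^{-n-1}}{u-u^{-1}}\quad(Sp),\qquad p_n(t)=u^n+u^{-n}\quad(SO).
$$

We use the classical Christoffel–Heine formula (see [BH]):

$$
\mathbb E\prod_{r=1}^m\chi(y_r)=\frac{\det\bigl(p_{N+n-1}(y_r)\bigr)_{n,r=1}^m}{\Delta(y)}. \tag{4}
$$

To prove it, note that $\Delta(t)\Delta(y)\prod_r\chi(y_r)=\Delta(t_1,\dots,t_N,y_1,\dots,y_m)$ is the determinant of $p_0,\dots,p_{N+m-1}$ evaluated at these $N+m$ points. Expand along the $N$ columns containing the $t_i$. Then multiply by $\Delta(t)=\det(p_{n-1}(t_i))$ and integrate against the product of the weights. By orthogonality, only the term in which the $t$-minor uses $p_0,\dots,p_{N-1}$ survives. By (1), this gives (4).

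Now let the $m$ variables in (4) merge in $k$ groups of $2\beta$, at the points $Y_j=z_j+z_j^{-1}$. Taking divided differences of the columns in each group gives

$$
F_N=\frac{\det\bigl(p^{(s)}_{N+n-1}(Y_j)/s!\bigr)}{\prod_{i<j}(Y_j-Y_i)^{4\beta^2}}.
$$

The rows are indexed by $1\le n\le m$. The columns are indexed, in lexicographic order, by $(j,s)$ with $1\le j\le k$ and $0\le s<2\beta$.

The denominator is a unit of $R_k$, since $Y_j-Y_i=z_j^{-1}(z_j-z_i)(z_j-z_i^{-1})$. Each entry in column $(j,s)$ has the form

$$
h_+z_j^N+h_-z_j^{-N},\qquad h_\pm\in R_k[N].
$$

Indeed, this holds for $s=0$, and the form is preserved by $\frac{d}{dY_j}=\frac{z_j}{z_j-z_j^{-1}}\frac{d}{dz_j}$. Exactly $2\beta$ columns involve $z_j$, so the expanded determinant contains only even powers of $z_j^N$. ∎

For $f\in R_j$, let $\operatorname{CT}_jf$ be the coefficient of $z_j^0$ in the Laurent expansion of $f$ at $z_j=0$. On Laurent polynomials this is the usual constant term in $z_j$.

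**Lemma 4.** *For $1\le j\le k$, the map $\operatorname{CT}_j$ sends $E_j$ into $E_{j-1}$.*

*Proof.* Write $z=z_j$. We have $z-z^{-1}=z^{-1}(z-1)(z+1)$, and $z^{-1}-c=-cz^{-1}(z-c^{-1})$ for $c\ne0$. So $R_j$ is generated over $R_{j-1}$ by $z$ and the fractions $1/(z-c)$ with $c\in C_{j-1}$.

The differences of these poles $c$ are units of $R_{j-1}$. By partial fractions, $R_j$ is therefore spanned over $R_{j-1}$ by

$$
z^b\quad(b\in\mathbb Z)\qquad\text{and}\qquad(1-cz)^{-r}\quad(r\ge1,\ 0\ne c\in C_{j-1}).
$$

Factors not involving $z$ pull out of $\operatorname{CT}_j$. It thus suffices to treat the sequences $z^{2aN+b}$ and $z^{2aN}(1-cz)^{-r}$ with $a\in\mathbb Z$.

The constant term of the first is independent of $N$ for large $N$. The constant term of the second is $0$ if $a>0$, and is

$$
\binom{2|a|N+r-1}{r-1}\,c^{2|a|N}\qquad\text{if }a\le0 .
$$

The binomial coefficient is a polynomial in $N$. The factor $c^{2|a|N}$ is $1$ if $c=\pm1$, and is $z_i^{\pm2|a|N}$ if $c=z_i^{\pm1}$. All these sequences lie in $E_{j-1}$. ∎

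## 4. Proof of the Theorem

**Polynomiality.** By Lemmas 3 and 4, $M(N)=\operatorname{CT}_1\cdots\operatorname{CT}_kF_N$ agrees with a polynomial $q(N)$ for large $N$. By Proposition 2 and Ehrhart's theorem, $M$ is a quasi-polynomial for all $N\ge1$. Each of its constituent polynomials agrees with $q$ at infinitely many points, and so equals $q$. Hence $M(N)=q(N)$ for all $N\ge1$.

**The exceptional case.** If $k=\beta=1$, then $Q_1=\{0\}$ and $Q_2=[-1,1]$. So $M_{SO}(N)=1+(2N+1)=2(N+1)$.

**The leading term.** In every other case the polytopes lie in $\mathbb R^d$, and Riemann sums give $\#(NQ_e)/N^d\to\operatorname{vol}Q_e$. Thus $M(N)/N^d\to\mathfrak c$. Since $M$ is a polynomial, $M(N)=\mathfrak cN^d+O(N^{d-1})$.

**Positivity.** Consider the pattern

$$
\rho_{r,i}=r+1-2i,
$$

whose rows are $(0)$, $(1,-1)$, $(2,0,-2)$, and so on. It interlaces strictly, and $|\rho_{r,i}|<m$ for $r\le m$. Every row sums to zero. In row $m-1$, the involution $i\mapsto m-i$ preserves the parity of $i$ and negates the entry. So the odd-indexed and the even-indexed entries of that row each sum to zero.

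Hence $\rho/m$, taken with $m$ or $m-1$ rows, satisfies all the equations defining $P$, $Q_1$ and $Q_2$, and satisfies all the inequalities strictly. These polytopes, and therefore also $Q_0$, have nonempty interior in $\mathbb R^d$. Their volumes are positive. ∎

**Example.** Take $SO$ with $k=1$ and $\beta=2$. The patterns with top row $(a,b,c)$ have volume $(a-b)(b-c)(a-c)/2$. Integrating over $c=-a$ gives $\operatorname{vol}Q_1=4/15$, and integrating over $b=0$ gives $\operatorname{vol}Q_2=1/6$. The sum $13/30$ is the leading coefficient of the polynomial computed in [ABK, §6].

## 5. Two complements

Nothing in this section is used in the proof above.

### 5.1. The regions of [ABK] have the same volume

Put $y_r=w_r+w_r^{-1}$. The right side of (4) is then Weyl's formula for the symplectic or even orthogonal character indexed by $(N^m)$. By Proctor's theorem [P], it equals $\sum_T\prod_r w_r^{e_r(T)}$. Here $T$ runs over the integer symplectic patterns with top row $(N,\dots,N)$, or the integer orthogonal patterns with top row $(N,\dots,N,\pm N)$, as defined in [ABK, §2.1]. The exponents are

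$$
e_r=T_{2r}-2T_{2r-1}+T_{2r-2}\quad(Sp),\qquad e_r=\varepsilon_r\varepsilon_{r-1}(T_{2r-1}-2T_{2r-2}+T_{2r-3})\quad(SO).
$$

In these formulas $T_i$ is the sum of the absolute values in row $i$ (zero for $i\le0$), $\varepsilon_r$ is the sign of the last entry of row $2r-1$, and $\varepsilon_0=1$.

In the $j$th block of $2\beta$ indices, set the first $\beta$ variables $w_r$ equal to $z_j$ and the others equal to $z_j^{-1}$. Taking constant terms shows that $M(N)$ counts the $T$ for which, in every block, the $e_r$ have the same sum over both halves. The regions of [ABK] are defined by these $k$ equations for real patterns with $N=1$, with one region for each choice of signs in the orthogonal case. So $M(N)$ is the total number of integer points in their $N$th dilates.

The top row leaves $m(m+\sigma)/2$ entries free. The middle row appearing in $e_r$ appears in no other exponent. It contains a free entry for every $r$ in the symplectic case, and for $2\le r\le m-1$ in the orthogonal case. Outside the exceptional case every block contains such an $r$. The $k$ equations are therefore independent, and each region lies in a rational affine space of dimension $d$.

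Normalise volume in each such space by its integer lattice. Riemann sums, along sufficiently divisible $N$, show that the total volume of the regions is $\lim M(N)/N^d=\mathfrak c$. In particular, it is positive.

### 5.2. Symmetry and integer roots for $SO(2N)$

In [AEN] the unitary and symplectic analogues of the following statement are proved by Ehrhart–Macdonald reciprocity. The orthogonal statement is only predicted there, because the model of [ABK] is a polyhedral complex. Proposition 2 removes this obstacle, and the same method now applies.

**Corollary 5.** *Let $(k,\beta)\ne(1,1)$. The polynomial $M_{SO}$ satisfies*

$$
M_{SO}(-X)=(-1)^dM_{SO}(X-m+1),
$$

*and its integer roots are exactly $-1,-2,\dots,-(m-2)$.*

*Proof.* Ehrhart–Macdonald reciprocity [S, §4.6] states the following. If $K\subset\mathbb R^d$ is a $d$-dimensional rational polytope with counting quasi-polynomial $L$, then for $N\ge1$ the number of interior integer points of $NK$ is $(-1)^dL(-N)$.

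Hence $(-1)^dM_{SO}(-N)$ is the sum, over $e=1,2$, of the number of integer points of $NQ_e$ at which all the defining inequalities are strict.

The map $x\mapsto x'=x-\rho$ preserves the defining equations. It is a bijection from strictly interlacing integer patterns to all integer patterns. The strict bounds on the largest and smallest entries become

$$
x'_{m-1,1}\le N-m+1,\qquad x'_{m-1,m-1}\ge-(N-m+1).
$$

So the count is $0$ for $1\le N\le m-2$, is $2$ for $N=m-1$, and is $M_{SO}(N-m+1)$ for $N\ge m$. This gives the stated roots, the polynomial identity, and $M_{SO}(0)=2$. Since $M_{SO}(N)>0$ for all $N\ge0$, the identity excludes any other integer root. ∎
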